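\documentclass[11pt, reqno]{amsart}
\usepackage{amssymb, amsthm, amsmath, amsfonts}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\coKer}{coKer}
\DeclareMathOperator{\prd}{prd}
\DeclareMathOperator{\std}{std}

\newcommand{\h}{{\mathrm{H}}}
\newcommand{\N}{{\mathbb{N}}}
\newcommand{\kk}{{\mathbf{k}}}
\newcommand{\OI}{{\mathbf{OI}}}
\newcommand{\FI}{{\mathbf{FI}}}

\title{The optimal regularity bound for OI-modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
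In this paper we determine the largest Castelnuovo-Mumford regularity of an $\OI$-module with given generation degree $d$ and relation degree $r$. For $d<r$ it is exactly $2^d(r-d+1)-2$, over every nonzero commutative ring. This replaces the doubly exponential upper bound of Gan and Li. As an application, we find the optimal range in which the Hilbert function of a finitely generated $\OI$-module is polynomial.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
Stable ranges in representation stability are often obtained by bounding all the syzygies of a module in terms of its generators and relations. The model for such a bound is the theorem of Church and Ellenberg \cite[Theorem A]{ce}: if a module over the category $\FI$ of finite sets and injections is generated in degrees $\leqslant d$ and related in degrees $\leqslant r$, then its $i$-th homology vanishes in degrees $>i+d+r-1$ for all $i\geqslant 1$. For refinements of this theorem see \cite{ba}, and for products of copies of $\FI$ see \cite{gt}.

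We consider the same problem for the category $\OI$ of finite totally ordered sets and increasing injections. Finitely generated $\OI$-modules over a field are Noetherian and have eventually polynomial Hilbert functions \cite{ss}, and their regularity is finite \cite{gl0, gs}. G\"unt\"urk\"un and Snowden \cite[Subsubsection 1.4.2]{gs} asked for a bound on the regularity in terms of the first few syzygies. Gan and Li \cite[Theorem 4]{gl} provided one: in the notation recalled below, every nonzero $\OI$-module satisfies
\begin{equation} \label{old bound}
\reg(V)\leqslant 2^{2^{t_0(V)}}\prd(V).
\end{equation}
They left open whether \eqref{old bound} can be substantially improved, and to our knowledge it has remained the best general bound.

The purpose of this paper is to find the exact answer. It is singly exponential in the generation degree. Thus \eqref{old bound} can be improved by an exponential, but there is no polynomial bound of the kind available for $\FI$. The proof of \eqref{old bound} is an induction using shift functors, in which the bound is composed with itself at every step. We work instead with the Koszul complex. The main step (Proposition \ref{key proposition}) constructs a partial contraction of this complex which is natural for all free modules generated in degrees $\leqslant d$ and preserves a certain finite family of monomial submodules.

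\subsection{Notations}
We follow the conventions of \cite{gl}. Let $\N$ denote the non-negative integers, and let $[n]=\{1,\ldots,n\}$ for $n\in\N$. Throughout, $\kk$ is a nonzero commutative ring. An $\OI$-module is a functor $V$ from finite totally ordered sets and strictly increasing maps to $\kk$-modules. We put $V_n=V([n])$, and let $\deg V$ be the supremum of the $n$ with $V_n\neq 0$, with $\deg 0=-1$.

Let $V_{\prec n}$ be the submodule generated by $V_0,\ldots,V_{n-1}$. The formula $\h^{\OI}_0(V)_n=V_n/(V_{\prec n})_n$ defines a right exact functor, whose left derived functors are denoted by $\h^{\OI}_i$. We write
\[ t_i(V)=\deg \h^{\OI}_i(V), \qquad \reg(V)=\sup_{i\in\N}\,(t_i(V)-i), \qquad \prd(V)=\max\{t_0(V),\,t_1(V)\}. \]
The numbers $t_0(V)$ and $t_1(V)$ are the generation degree and the relation degree, and $V$ is presented in finite degrees if $\prd(V)<\infty$.

\subsection{Main results}
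If $V$ is presented in finite degrees and $\h^{\OI}_1(V)=0$, then $\h^{\OI}_i(V)=0$ for every $i\geqslant 1$, by \cite[Subsection 4.6]{gl}; in this case $\reg(V)=t_0(V)$. Moreover, $\h^{\OI}_1(V)_0$ is always zero. So the following theorem covers all the remaining modules presented in finite degrees.

\begin{theorem} \label{upper bound}
Let $V$ be an $\OI$-module presented in finite degrees with $r=t_1(V)\geqslant 1$, and put $d=\min\{t_0(V),\,r-1\}$. Then
\[ t_i(V)-i\leqslant 2^d(r-d+1)-2 \quad \mbox{ for every } i\geqslant 1. \]
Consequently,
\[ \reg(V)\leqslant \begin{cases}
2^{t_0(V)}\bigl(t_1(V)-t_0(V)+1\bigr)-2 & \mbox{ if } t_0(V)<t_1(V),\\
\max\{t_0(V),\ 2^{t_1(V)}-2\} & \mbox{ if } t_0(V)\geqslant t_1(V).
\end{cases} \]
\end{theorem}

This bound is attained for all values of the parameters, and in all homological degrees $i\geqslant 2$ at once.

\begin{theorem} \label{sharpness}
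Let $s\geqslant 0$ and $r\geqslant 1$ be integers, and put $d=\min\{s,\,r-1\}$. There is a finitely presented $\OI$-module $V$ over $\kk$ with $t_0(V)=s$, $t_1(V)=r$, and
\[ t_i(V)-i=2^d(r-d+1)-2 \quad \mbox{ for every } i\geqslant 2. \]
\end{theorem}

For example, if $r\geqslant 2$, then the largest regularity of a module with $\prd(V)\leqslant r$ is exactly $2^r-2$.

By \cite[Theorem 5]{gl}, the Hilbert function of a finitely generated $\OI$-module $V$ over a field agrees with a polynomial of degree at most $t_0(V)$ once $n$ reaches the right side of \eqref{old bound}. We obtain the optimal range here too.

\begin{theorem} \label{hilbert functions}
Let $\kk$ be a field and $V$ a finitely generated $\OI$-module with $r=t_1(V)\geqslant 1$. Put $d=\min\{t_0(V),\,r-1\}$, and let $P$ be the Hilbert polynomial of $V$. Then
\[ \dim_{\kk}V_n=P(n) \quad \mbox{ for every } n\geqslant 2^d(r-d+1)-1. \]
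For all values of $t_0(V)\geqslant 0$ and $t_1(V)\geqslant 1$, there is such a module for which the equality fails at $n=2^d(r-d+1)-2$.
\end{theorem}

Theorem \ref{upper bound} also answers a question in \cite[Section 5]{gl} about the stable degree; see Corollary \ref{stable degree}.

\subsection{Organization}
Section 2 contains preliminaries on the Koszul complex and monomial submodules. The contraction is constructed in Section 3. The three theorems above are proved in Section 4, and Section 5 lists two open questions.

\section{Preliminaries}

For a finite totally ordered set $T$, let $M(T)$ be the $\OI$-module whose value on $S$ is the free $\kk$-module on the increasing maps $T\to S$. Write $M(p)=M([p])$. We identify $M(T)$ with $M(|T|)$ by the unique order isomorphism $T\cong[\,|T|\,]$. A \emph{free module} is a direct sum of such modules.

An inclusion $T'\subset T$ gives a \emph{restriction map} $M(T)\to M(T')$, $\alpha\mapsto\alpha|_{T'}$. By Yoneda's lemma, every homomorphism $M(p)\to M(t)$ is a linear combination of the restriction maps $M(p)\to M(T)=M(t)$, where $T\subset[p]$ and $|T|=t$.

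For $d\leqslant r$, one has $t_0(V)\leqslant d$ and $t_1(V)\leqslant r$ if and only if $V$ is the cokernel of a map $F'\to F$ of free modules with $t_0(F)\leqslant d$ and $t_0(F')\leqslant r$. For a short exact sequence $0\to A\to B\to C\to 0$, the long exact sequence in homology gives
\begin{equation} \label{reg inequalities}
\begin{gathered}
\reg(A)\leqslant\max\{\reg(B),\,\reg(C)+1\}, \qquad \reg(B)\leqslant\max\{\reg(A),\,\reg(C)\},\\
\reg(C)\leqslant\max\{\reg(B),\,\reg(A)-1\}.
\end{gathered}
\end{equation}

\subsection{The Koszul complex and monomial submodules}
For $n\in\N$, the Koszul complex $K^n(V)$ has terms
\[ K^n_i(V)=\bigoplus_{D\subset[n],\ |D|=i}V([n]\setminus D). \]
We write $(D,v)$ for the element $v$ of the summand indexed by $D$. If $D=\{x_1<\cdots<x_i\}$, then
\[ \partial(D,v)=\sum_{k=1}^i(-1)^{k-1}(D\setminus\{x_k\},\,v), \]
where $v$ is pushed forward along the inclusion of complements. The functor $K^n$ is exact and commutes with direct sums.

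A subset $T$ of a finite totally ordered set $S$, with $|T|=t$, cuts $S\setminus T$ into $t+1$ possibly empty intervals, which we call \emph{gaps}. Their cardinalities, read from left to right, form the \emph{gap vector} of $T$ in $S$. Every $a\in\N^{t+1}$ is the gap vector of $T$ in $[p]$ for a unique pair $(p,T)$. Gap vectors are compared componentwise.

For $T\subset[p]$, let
\[ M(p,T)\subset M(T) \]
be the image of the restriction map $M(p)\to M(T)$. Thus $M(p,T)(S)$ has as a basis the maps $\alpha:T\to S$ which extend to increasing maps $[p]\to S$. These are the maps for which the gap vector of $\alpha(T)$ in $S$ is at least that of $T$ in $[p]$. Under the correspondence between monomial submodules and monomial ideals in \cite{gs}, the modules $M(p,T)$ correspond to principal ideals.

Part (b) of the next lemma is standard (compare \cite{ce, gs}). We include it since it follows from the same computation as (a).

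\begin{lemma} \label{koszul}
\begin{enumerate}[(a)]
\item For $T\subset[p]$, one has $\h_i(K^n(M(p,T)))=0$ unless $n=p+i$.
\item For every $\OI$-module $V$, one has $\h_i(K^n(V))\cong\h^{\OI}_i(V)_n$.
\end{enumerate}
In particular, $\reg(M(p,T))\leqslant p$.
\end{lemma}

\begin{proof}
Let $(a_0,\ldots,a_t)$ be the gap vector of $T$ in $[p]$. The complex $K^n(M(p,T))$ is a direct sum over the increasing maps $\alpha:T\to[n]$. If $G_0,\ldots,G_t$ are the gaps of $\alpha(T)$ in $[n]$, the summand indexed by $\alpha$ is $C_0\otimes\cdots\otimes C_t$. Here $C_j$ has as a basis the subsets of $G_j$ of cardinality at most $|G_j|-a_j$, graded by cardinality, with the simplicial differential.

The complex of all subsets of a nonempty set is contractible. Hence $C_j$ is homotopy equivalent to a complex concentrated in degree $|G_j|-a_j$; this is also clear when $G_j$ is empty. Since $\sum_j(|G_j|-a_j)=n-p$, we get (a).

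If $T=[p]$ and $n>p$, then all $a_j$ are zero and some $G_j$ is nonempty, so $K^n(M(p))$ is contractible. If $n\leqslant p$, then $K^n(M(p))$ is concentrated in degree $0$. Thus $K^n$ has no higher homology on free modules. Since $K^n$ is exact and $\h_0(K^n(V))=\h^{\OI}_0(V)_n$, we get (b).
\end{proof}

\subsection{Compatible families of restrictions}
Let $T\subset[p]$ and $u\geqslant-1$. Define
\[ Q_u(p,T)\subset\bigoplus_{T'\subset T,\ |T'|\leqslant u}M(p,T') \]
to be the submodule of families $(v_{T'})$ such that $v_{T'}$ restricts to $v_{T''}$ whenever $T''\subset T'$. In particular, $Q_{-1}(p,T)=0$. Restriction gives a homomorphism
\[ \pi_u:M(p,T)\to Q_u(p,T). \]
Let $N(p,T)$ be the kernel of $\pi_{|T|-1}$. It consists of the elements of $M(p,T)$ whose restriction to every proper subset of $T$ is zero.

The basis used in the next proof is a form of the Dold-Kan normalization (see \cite[Chapter 8]{we}) for the chains on a simplex.

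\begin{lemma} \label{surjectivity}
The homomorphism $\pi_u$ is surjective.
\end{lemma}

\begin{proof}
Both modules vanish in degrees $n<p$, so let $n\geqslant p$. The substitution $y(j)=\alpha(j)-j$ identifies the basis of $M(p,T)_n$ with the set of nondecreasing functions $y:T\to\{0,\ldots,n-p\}$. This is compatible with restriction. Denote the basis element corresponding to $y$ by $\langle y\rangle$.

Given $U\subset T$ and a strictly increasing map $c:U\to[n-p]$, define
\[ y_{U,c}(j)=\max\bigl(\{0\}\cup\{c(x)\mid x\in U,\ x\leqslant j\}\bigr) \quad \mbox{ for } j\in T. \]
Every nondecreasing function $y$ is $y_{U,c}$ for exactly one pair $(U,c)$, with $U$ the set of points where $y$ jumps. For $I\subset U$, with indicator function $1_I$, the function $y_{U,c}-1_I$ is still non-negative and nondecreasing. So we may put
\[ b^T_{U,c}=\sum_{I\subset U}(-1)^{|I|}\langle y_{U,c}-1_I\rangle. \]
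The terms with $I\neq\emptyset$ have a smaller sum of values than $y_{U,c}$. By unitriangularity, the elements $b^T_{U,c}$ form a basis of $M(p,T)_n$.

Let $T'\subset T$. If $U\subset T'$, then $b^T_{U,c}$ restricts to $b^{T'}_{U,c}$. If there is an element $x\in U\setminus T'$, then $b^T_{U,c}$ restricts to zero, because the terms indexed by $I$ and $I\cup\{x\}$ cancel for each $I\subset U\setminus\{x\}$.

Now let $(v_{T'})\in Q_u(p,T)_n$. For $|U|\leqslant u$, let $\lambda_{U,c}$ be the coefficient of $b^U_{U,c}$ in $v_U$. By compatibility, it is also the coefficient of $b^{T'}_{U,c}$ in $v_{T'}$ for each $T'\supset U$ with $|T'|\leqslant u$. Therefore $\pi_u$ sends $\sum_{|U|\leqslant u}\sum_c\lambda_{U,c}\,b^T_{U,c}$ to $(v_{T'})$.
\end{proof}

\begin{lemma} \label{reg of N and Q}
For $T\subset[p]$ and $u\geqslant 0$, one has
\[ \reg(N(p,T))\leqslant p+|T| \quad \mbox{ and } \quad \reg(Q_u(p,T))\leqslant p+u. \]
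\end{lemma}

\begin{proof}
Lemma \ref{surjectivity} gives short exact sequences
\begin{gather}
0\to N(p,T)\to M(p,T)\to Q_{|T|-1}(p,T)\to 0, \label{first sequence}\\
0\to\bigoplus_{U\subset T,\ |U|=u}N(p,U)\to Q_u(p,T)\to Q_{u-1}(p,T)\to 0. \label{second sequence}
\end{gather}
We prove the first inequality for $|T|=u$, and the second for all $T$, by induction on $u$. We may assume that $\reg(Q_{u-1}(p,T))\leqslant p+u-1$ for all $T$, which holds for $u=0$ since $Q_{-1}(p,T)=0$. The first inequality then follows from \eqref{first sequence}, Lemma \ref{koszul} and \eqref{reg inequalities}. The second follows from the first and \eqref{second sequence}.
\end{proof}

\section{A key proposition}

In this section we fix integers $0\leqslant d<r$ and put
\[ L=2^d(r-d+1), \qquad g_t=2^{d-t}(r-d+1)-1 \quad \mbox{ for } 0\leqslant t\leqslant d. \]
Note that $g_{t-1}=2g_t+1$ and $L=2^t(g_t+1)$.

\begin{definition}
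A pair $(p,T)$ with $T\subset[p]$ is \emph{admissible} if $|T|\leqslant d$ and each gap of $T$ in $[p]$ has at most $g_{|T|}$ elements.
\end{definition}

\begin{lemma} \label{admissible}
Let $T\subset[p]$ and $t=|T|$.
\begin{enumerate}[(a)]
\item If $(p,T)$ is admissible and $T'\subset T$, then $(p,T')$ is admissible.
\item If $p\leqslant r$ and $t\leqslant d$, then $(p,T)$ is admissible.
\item If $(p,T)$ is admissible, then $\reg(N(p,T))\leqslant L$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Removing one point of $T$ merges two gaps and that point into a gap with at most $2g_t+1=g_{t-1}$ elements, and leaves the other gaps unchanged.

(b) Each gap has at most $r-t$ elements, and $g_t+1\geqslant(r-d+1)+(d-t)=r-t+1$.

(c) By Lemma \ref{reg of N and Q}, it is enough to check that $p+t\leqslant L$. We have $p\leqslant(t+1)g_t+t$. For $t=0$ this says $p\leqslant L-1$. For $t\geqslant 1$ it gives
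\[ p+t\leqslant(t+1)(g_t+1)+(t-1)\leqslant 2t(g_t+1)\leqslant 2^t(g_t+1)=L. \qedhere \]
\end{proof}

The following proposition is proved in the manner of the acyclic carrier lemma. Each basis element is carried by the smallest admissible monomial submodule containing it.

\begin{proposition} \label{key proposition}
Fix $n>L$. There are $\kk$-linear maps
\[ h_i:K^n_i(F)\to K^n_{i+1}(F), \qquad 0\leqslant i<n-L, \]
defined for all free modules $F$ with $t_0(F)\leqslant d$, with the following properties.
\begin{enumerate}
\item $\partial h_i+h_{i-1}\partial=\mathrm{id}$, where $h_{-1}=0$.
\item The maps $h_i$ commute with all homomorphisms between such free modules.
\item If $(p,T)$ is admissible, then the map $h_i$ for $F=M(T)$ sends $K^n_i(M(p,T))$ into $K^n_{i+1}(M(p,T))$.
\end{enumerate}
\end{proposition}

Given such maps, call a submodule $A\subset F$ \emph{stable} if $h_i(K^n_i(A))\subset K^n_{i+1}(A)$ for $0\leqslant i<n-L$. Direct sums and intersections of stable submodules are stable. By (2), the kernel of a homomorphism between two of these free modules is stable. Now $Q_u(p,T)$ is the intersection of $\bigoplus M(p,T')$ with the kernel of the homomorphism
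\[ \bigoplus_{T'}M(T')\to\bigoplus_{T''\subset T'}M(T''), \qquad (v_{T'})\mapsto(v_{T'}|_{T''}-v_{T''}), \]
where $T'$ runs over the subsets of $T$ with $|T'|\leqslant u$. Therefore:
\begin{equation} \label{Q is stable}
Q_u(p,T)\mbox{ is stable if $(p,T')$ is admissible for all $T'\subset T$ with $|T'|\leqslant u$.}
\end{equation}
This observation involves only free modules generated in degrees $\leqslant u$.

\begin{proof}[Proof of Proposition \ref{key proposition}]
We abbreviate $K^n$ to $K$. It suffices to define the $h_i$ on $M(t)$ for $0\leqslant t\leqslant d$ so that they satisfy (1) and (3) and commute with restriction maps. Extending them to direct sums then gives (2). We use induction on $t$, so assume that the $h_i$ have been constructed for free modules generated in degrees $<t$. For $t=0$ there is nothing to assume.

Put $E=\bigoplus_{T'\subsetneq[t]}M(T')$, and let $\pi:M(t)\to E$ be given by the restriction maps. Each $a\in\{0,\ldots,g_t\}^{t+1}$ is the gap vector of a unique admissible pair $(p,T)$ with $|T|=t$, and all such pairs arise in this way. Identifying $T$ with $[t]$, we write \eqref{first sequence} as
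\[ 0\to N_a\to M_a\xrightarrow{\ \pi\ }Q_a\to 0, \qquad M_a\subset M(t), \quad Q_a\subset E. \]
The maps $h_i$ are already defined on $K(E)$. By Lemma \ref{admissible}(a) and \eqref{Q is stable}, every $Q_a$ is stable. We must define $h_i$ on $K_i(M(t))$ so that (1) holds, $\pi h_i=h_i\pi$, and $h_i(K_i(M_a))\subset K_{i+1}(M_a)$ for every $a$. We do this by a second induction, on $i$.

The module $K_i(M(t))$ is free on the pairs $x=(D,\alpha)$ with $|D|=i$ and $\alpha:[t]\to[n]\setminus D$ increasing. Fix such an $x$. Let $(\gamma_0,\ldots,\gamma_t)$ be the gap vector of $\alpha([t])$ in $[n]\setminus D$, and define $a$ by
\[ a_j=\min\{\gamma_j,\,g_t\}. \]
Then $x\in K_i(M_a)$. By the induction hypothesis on $i$, the element
\[ z=x-h_{i-1}\partial x \]
lies in $K_i(M_a)$, is a cycle, and satisfies
\[ \pi z=\pi x-h_{i-1}\partial\pi x=\partial h_i\pi x. \]
Since $Q_a$ is stable, $h_i\pi x$ belongs to $K_{i+1}(Q_a)$. So there is an element $y\in K_{i+1}(M_a)$ with $\pi y=h_i\pi x$. Then $z-\partial y$ is a cycle killed by $\pi$, that is, a cycle in $K_i(N_a)$. As $n>i+L$, Lemmas \ref{admissible}(c) and \ref{koszul}(b) show that
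\[ z-\partial y=\partial y' \quad \mbox{ for some } y'\in K_{i+1}(N_a). \]
Define $h_ix=y+y'$. Then $\partial h_ix=z$, which is (1), and $\pi h_ix=\pi y=h_i\pi x$.

It remains to check (3). Let $a'\in\{0,\ldots,g_t\}^{t+1}$. The module $K_i(M_{a'})$ is spanned by the basis elements $x$ that it contains. For such an $x$ we have $a'_j\leqslant\gamma_j$ and $a'_j\leqslant g_t$ for all $j$, so $a'\leqslant a$ and $M_a\subset M_{a'}$. Hence $h_ix\in K_{i+1}(M_a)\subset K_{i+1}(M_{a'})$.
\end{proof}

\section{Proofs of main theorems}

\subsection{An upper bound for regularity}
We begin with the case in which the generators lie in lower degrees than the bound on the relations.

\begin{proposition} \label{main case}
Let $0\leqslant d<r$. If $t_0(V)\leqslant d$ and $t_1(V)\leqslant r$, then
\[ \reg(V)\leqslant 2^d(r-d+1)-2. \]
\end{proposition}

\begin{proof}
Keep the notation of Section 3. Write $V=F/W$, where $F$ is free with $t_0(F)\leqslant d$, and $W$ is the image of a homomorphism $F'=\bigoplus_{j\in J}M(p_j)\to F$ with all $p_j\leqslant r$. Put
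\[ E=\bigoplus_{j\in J}\ \bigoplus_{T\subset[p_j],\ |T|\leqslant d}M(T). \]
This is a free module with $t_0(E)\leqslant d$. Each component of $F'\to F$ is a linear combination of restriction maps to sets of cardinality at most $d$. So $F'\to F$ factors as the map $F'\to E$ given by restriction, followed by some homomorphism $\psi:E\to F$. By Lemma \ref{surjectivity}, the image of $F'$ in $E$ is
\[ Q=\bigoplus_{j\in J}Q_d(p_j,[p_j]). \]
Setting $Z=Q\cap\Ker\psi$, we obtain short exact sequences
\[ 0\to Z\to Q\to W\to 0, \qquad 0\to W\to F\to V\to 0. \]

Fix $n>L$ and take the maps $h_i$ of Proposition \ref{key proposition}. The submodule $Q\subset E$ is stable by Lemma \ref{admissible}(b) and \eqref{Q is stable}, and $\Ker\psi$ is stable. Hence $Z$ is stable. If $i<n-L$, every cycle $z\in K^n_i(Z)$ is therefore the boundary of $h_iz\in K^n_{i+1}(Z)$. As $n>L$ was arbitrary,
\[ \reg(Z)\leqslant L. \]

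Since $2^d-1\geqslant d$ and $r-d+1\geqslant 2$, we have
\[ L=(r-d+1)+(2^d-1)(r-d+1)\geqslant r+d+1. \]
Thus Lemma \ref{reg of N and Q} gives $\reg(Q)\leqslant r+d\leqslant L-1$, and also $\reg(F)\leqslant d\leqslant L-2$. Applying \eqref{reg inequalities} to the two sequences, we get first $\reg(W)\leqslant L-1$ and then $\reg(V)\leqslant L-2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{upper bound}]
Let $V'=V_{\prec r}$ and $V''=V/V'$. The map $\h^{\OI}_0(V')\to\h^{\OI}_0(V)$ is an isomorphism in degrees $<r$, and its source vanishes in degrees $\geqslant r$. Hence it is injective, and $t_0(V')\leqslant d$. It follows that $\h^{\OI}_1(V'')$ is a quotient of $\h^{\OI}_1(V)$, and so vanishes in degrees $>r$. It also vanishes in degrees $n\leqslant r$, because $K^n_1(V'')=0$ there.

Thus $\h^{\OI}_1(V'')=0$. As $t_0(V'')$ is finite, the result of \cite{gl} recalled before Theorem \ref{upper bound} gives $\h^{\OI}_i(V'')=0$ for all $i\geqslant 1$. Therefore $\h^{\OI}_i(V)\cong\h^{\OI}_i(V')$ for all $i\geqslant 1$, and the first assertion follows from Proposition \ref{main case} applied to $V'$. The bound on $\reg(V)$ follows, since $d\leqslant 2^d(r-d+1)-2$.
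\end{proof}

\subsection{Extremal modules}
We construct a module with an element of degree $0$ which dies only on exponentially large sets. The mechanism is the repeated halving of an interval, familiar from Ehrenfeucht-Fra\"iss\'e games on linear orders \cite[Chapter 3]{lib}.

For an $\OI$-module $X$, define $\OI$-modules $X^-$ and $X^+$ by
\[ X^-(S)=\bigoplus_{z\in S}X(S_{<z}), \qquad X^+(S)=\bigoplus_{z\in S}X(S_{>z}). \]
An increasing map $f$ sends the summand indexed by $z$ to the one indexed by $f(z)$. These are instances of the concatenation product of \cite{gs}. Both functors are exact, commute with direct sums, and send $M(p)$ to $M(p+1)$. For $w\in X_0$, let $w_S$ be its image in $X(S)$.

Fix $e\geqslant 1$ and put $L_d=2^d(e+1)$. We define modules $X^d$ with distinguished elements $w^d\in X^d_0$ by recursion on $d$. Let $X^0=M(0)/M(e,\emptyset)$, and let $w^0$ be the class of the generator. For $d\geqslant 1$, write $(X,w)=(X^{d-1},w^{d-1})$, let
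\[ Y=M(0)\oplus X^-\oplus X^+, \]
and define $\varphi:M(1)\to Y$ on the basis element $z\in S$ of $M(1)(S)$ by
\[ \varphi(z)=(1,\ -w_{S_{<z}},\ -w_{S_{>z}}). \]
The last two entries lie in the summands indexed by $z$. Let $X^d=\coKer\varphi$, and let $w^d$ be the class of the generator of $M(0)$. By induction, both $Y$ and $X^d$ have finite presentations with generators in degrees $\leqslant d$ and relations in degrees $\leqslant d+e$.

\begin{lemma} \label{threshold}
If $|S|\geqslant L_d-1$, then $w^d_S=0$. If $|S|<L_d-1$, then there is a $\kk$-linear map $X^d(S)\to\kk$ sending $w^d_S$ to $1$.
\end{lemma}

\begin{proof}
This is clear for $d=0$. Let $d\geqslant 1$, and note that $L_d-1=2(L_{d-1}-1)+1$. If $|S|\geqslant L_d-1$, some $z\in S$ has at least $L_{d-1}-1$ elements on each side. By induction $\varphi(z)=(1,0,0)$, so $w^d_S=0$.

If $|S|<L_d-1$, then for each $z\in S$ we can choose one of $S_{<z}$ and $S_{>z}$ with fewer than $L_{d-1}-1$ elements. On the corresponding summand of $Y(S)$, take the linear form given by the induction hypothesis. On the other summand indexed by $z$, take zero. On $M(0)(S)=\kk$, take the identity. The resulting linear form on $Y(S)$ vanishes on every $\varphi(z)$, so it descends to $X^d(S)$, and it sends $w^d_S$ to $1$.
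\end{proof}

Let $d\geqslant 1$ and $L=L_d$. By Lemma \ref{threshold} for $d-1$, an element $\sum_z c_z z$ lies in $\Ker\varphi$ if and only if $\sum_z c_z=0$ and $c_z=0$ for every $z$ having fewer than $L/2-1$ elements on one of its sides. So there is an exact sequence
\begin{equation} \label{four terms}
0\to N\to M(1)\xrightarrow{\ \varphi\ }Y\to X^d\to 0, \qquad N=N(L-1,\{L/2\}),
\end{equation}
and $N_j$ is a free $\kk$-module of rank $\max\{0,\,j-L+1\}$.

For a function $f$ on $\N$, write $\delta f(j)=f(j+1)-f(j)$. If each $A_j$ is free of finite rank $f(j)$, then the Euler characteristic of $K^n(A)$ is
\begin{equation} \label{euler}
\sum_{j=0}^n(-1)^{n-j}\binom{n}{j}f(j)=\delta^nf(0).
\end{equation}
If this number is nonzero, then $K^n(A)$ is not exact.

\begin{proof}[Proof of Theorem \ref{sharpness}]
Take $e=r-d$, so that $L=L_d=2^d(r-d+1)$. We claim that
\begin{equation} \label{nonvanishing}
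\h^{\OI}_{i+2}(X^d)_{L+i}\neq 0 \quad \mbox{ for every } i\geqslant 0.
\end{equation}
Put $n=L+i$.

If $d=0$, then $n=r+i+1$ and $\h^{\OI}_{i+2}(X^0)_n\cong\h^{\OI}_{i+1}(M(r,\emptyset))_n$. By Lemma \ref{koszul}, this is the only possibly nonzero homology group of $K^n(M(r,\emptyset))$. The rank function $f$ of $M(r,\emptyset)$ has $\delta f=1_{\{r-1\}}$, so the Euler characteristic is $\pm\binom{n-1}{r-1}\neq 0$. This proves \eqref{nonvanishing} for $d=0$.

Let $d\geqslant 1$. We have $\reg(N)\leqslant L$ by Lemma \ref{reg of N and Q}, and $N_j=0$ for $j<L$. Hence $K^n(N)$ can have homology only in degree $i$. The rank function $f$ of $N$ has $\delta^2f=1_{\{L-2\}}$, so the Euler characteristic is $\pm\binom{n-2}{L-2}\neq 0$. Thus $\h^{\OI}_i(N)_n\neq 0$.

Let $B$ be the image of $\varphi$. Since $n\geqslant 2$, the complex $K^n(M(1))$ is exact, so $\h^{\OI}_{i+1}(B)_n\cong\h^{\OI}_i(N)_n\neq 0$. By Proposition \ref{main case} we have $\reg(Y)\leqslant L-2$, and so $\h^{\OI}_{i+1}(Y)_n=0$. Now \eqref{nonvanishing} follows from the exact sequence
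\[ \h^{\OI}_{i+2}(X^d)_n\to\h^{\OI}_{i+1}(B)_n\to\h^{\OI}_{i+1}(Y)_n. \]

Together with Proposition \ref{main case}, the claim shows that $t_i(X^d)-i=L-2$ for all $i\geqslant 2$. In particular $t_1(X^d)\geqslant 1$. We know that $t_0(X^d)\leqslant d$ and $t_1(X^d)\leqslant r$. Both are equalities: on the range $0\leqslant d<r$, the function $2^d(r-d+1)$ is strictly increasing in each variable, so otherwise Theorem \ref{upper bound} would give $t_2(X^d)<L$.

Finally, take $V=X^d$ if $s<r$, and $V=X^d\oplus M(s)$ if $s\geqslant r$.
\end{proof}

\begin{example}
Let $d=1$ and $r=2$. The values of $X^1$ in degrees $0,1,2$ have ranks $1,2,1$, and its other values are zero. One has $t_0(X^1)=1$, $t_1(X^1)=2$, and $t_i(X^1)=i+2$ for $i\geqslant 2$.
\end{example}

\subsection{Hilbert functions}
In this subsection $\kk$ is a field.

\begin{proof}[Proof of Theorem \ref{hilbert functions}]
Let $L=2^d(r-d+1)$ and $f(j)=\dim_{\kk}V_j$. The function $f-P$ has finite support. Suppose that it is not identically zero, and let $m$ be the largest integer with $f(m)\neq P(m)$. For large $n$ we have $\delta^nP=0$, so by \eqref{euler} the Euler characteristic $\chi_n$ of $K^n(V)$ satisfies
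\[ (-1)^n\chi_n=\sum_{j=0}^m(-1)^j\binom{n}{j}\bigl(f(j)-P(j)\bigr). \]
The right side is a polynomial in $n$ of degree exactly $m$. On the other hand, for $n>t_0(V)$, Theorem \ref{upper bound} says that $\h^{\OI}_{n-j}(V)_n=0$ unless $j\leqslant L-2$. Hence
\[ |\chi_n|\leqslant\sum_{j=0}^{L-2}\binom{n}{j}f(j)=O(n^{L-2}). \]
So $m\leqslant L-2$, which is the first assertion.

For the second assertion we use the modules of Theorem \ref{sharpness}. The Hilbert function of $M(s)$ is polynomial on all of $\N$, so it suffices to consider $X^d$. If $d=0$, then $\dim_{\kk}X^0_n$ is $1$ for $n\leqslant L-2$ and $0$ afterwards. If $d\geqslant 1$, then \eqref{four terms} gives
\[ \dim_{\kk}X^d_n=\Bigl(1-n+2\sum_{j<n}\dim_{\kk}X^{d-1}_j\Bigr)+\max\{0,\,n-L+1\}. \]
By the first assertion applied to $X^{d-1}$, the expression in parentheses is polynomial for $n\geqslant L/2-1$, and hence for $n\geqslant L-2$. The last term equals $n-L+1$ for $n\geqslant L-1$, but not for $n=L-2$.
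\end{proof}

\subsection{Stable degree}
For totally ordered sets $S$ and $S'$, let $S\sqcup S'$ be their disjoint union, with $S$ placed first. The shift functor of \cite{gl} is given by $(\Sigma^nV)(S)=V([n]\sqcup S)$. The sequence $t_0(\Sigma^nV)$ is nonincreasing, and its eventual value is the stable degree $\std(V)$. In \cite[Section 5]{gl}, Gan and Li ask how soon this value is reached.

\begin{corollary} \label{stable degree}
Let $0\leqslant d<r$, and suppose that $t_0(V)\leqslant d$ and $t_1(V)\leqslant r$. Then $t_0(\Sigma^nV)=\std(V)$ for every $n\geqslant 2^d(r-d+1)-1$.
\end{corollary}

\begin{proof}
Fix $j>\std(V)$, and define an $\OI$-module $A$ by
\[ A(S)=\coKer\Bigl(\bigoplus_{x\in[j]}V\bigl(S\sqcup([j]\setminus\{x\})\bigr)\to V(S\sqcup[j])\Bigr). \]
Then $A_n=\h^{\OI}_0(\Sigma^nV)_j$, so $m=\deg A$ is finite. We must show that $m\leqslant 2^d(r-d+1)-2$. The functor $V\mapsto A$ is right exact, commutes with direct sums, and sends $M(p)$ to $M(p-j)$, or to zero if $p<j$. Hence $t_0(A)\leqslant d$ and $t_1(A)\leqslant r$. By Proposition \ref{main case}, it is enough to show that $m\leqslant\reg(A)$ when $A\neq 0$.

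Every element of $K^{2m}_m(A)$ is a cycle, since $A_{m+1}=0$. Define a surjection $\varepsilon:K^{2m}_m(A)\to A_m$ by adding the components indexed by those $D$ which contain exactly one element of each pair $\{2k-1,2k\}$. A term of $\partial(D',v)$ can contribute to $\varepsilon$ only if $D'$ contains one whole pair and one element of every other pair. In that case exactly two terms contribute. They have opposite signs and involve the same morphism $[m-1]\to[m]$, so they cancel. Thus $\varepsilon\partial=0$, whence $\h^{\OI}_m(A)_{2m}\neq 0$ and $\reg(A)\geqslant m$.
\end{proof}

\section{Further questions}

The presentation of the extremal module $X^d$ given above has $2^{d+1}-1$ generators. We do not know whether exponentially many are needed.

\begin{question}
Is the regularity of a finitely generated $\OI$-module bounded by a polynomial in $t_0(V)$, $t_1(V)$ and the number of generators? In particular, is there a polynomial bound for quotients of $M(d)$?
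\end{question}

In contrast with Theorems \ref{upper bound} and \ref{hilbert functions}, we do not claim that Corollary \ref{stable degree} is optimal.

\begin{question}
What is the least integer $n$, as a function of $d$ and $r$, such that $t_0(\Sigma^nV)=\std(V)$ for all $V$ with $t_0(V)\leqslant d$ and $t_1(V)\leqslant r$?
\end{question}

\end{document}
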